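\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Counting quadratic fields with unramified $2.A_n$-extensions]{Counting quadratic number fields with unramified extensions whose Galois group is a covering group of $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$, we show that $\gg X^{1/4-\epsilon}$ real and $\gg X^{1/4-\epsilon}$ imaginary quadratic fields of absolute discriminant at most $X$ have an everywhere unramified Galois extension with group $2.A_n$. For half of all $n$ we obtain $\gg X/\sqrt{\log X}$ fields, which is the best possible exponent. The latter bound also holds for the exceptional covering groups $6.A_6$ and $6.A_7$.
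\end{abstract}
\keywords{Inverse Galois theory; unramified extensions; embedding problems; quadratic forms.}
\maketitle

\section{Statement of main results}

Every finite group $G$ is expected to be the group of an unramified Galois extension of a quadratic field, and one may ask for how many fields this happens. Let $N^+(G,X)$, resp.\ $N^-(G,X)$, be the number of real, resp.\ imaginary, quadratic fields of absolute discriminant at most $X$ which have a $G$-extension unramified at all places, finite and infinite. For the double cover $2.A_n$ of the alternating group, we prove lower bounds whose exponents do not decay with $n$.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $\epsilon>0$. For both signs and all large $X$,
\begin{itemize}
\item[a)] $N^\pm(2.A_n,X)\gg X/\sqrt{\log X}$ if $n\ge5$ and $n\equiv1,4,5,6\bmod 8$;
\item[b)] $N^\pm(2.A_n,X)\gg X^{1/3-\epsilon}$ if $n\equiv3\bmod4$;
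\item[c)] $N^\pm(2.A_n,X)\gg X^{1/4-\epsilon}$ in all cases.
\end{itemize}
\end{theorem}

The only other covering groups of alternating groups are the triple and sixfold covers of $A_6$ and $A_7$.

\begin{theorem}\label{thm:exc}
Let $n\in\{6,7\}$. For both signs, $N^\pm(2.A_n,X)\ge N^\pm(6.A_n,X)\gg X/\sqrt{\log X}$ and $N^\pm(3.A_n,X)\gg X$.
\end{theorem}

K\"onig \cite{Ko} proved that $N^-(2.A_n,X)\to\infty$ if $n\equiv3\bmod8$ is prime, or if $n\equiv2\bmod 8$ and $n-1$ is a prime or a square. He also treated $n=5$ and $n=6$, including real fields \cite{Ko5,Ko}, and left $n=7$ open. Kim and K\"onig \cite{KK} obtained infinitely many fields for all $n$ under the Bunyakovsky conjecture. Our results are unconditional. Since trivially $N^\pm(G,X)\ll X$, the exponent in Theorem \ref{thm:main}a) and in Theorem \ref{thm:exc} is optimal. We do not reach the exponent $1$ for the remaining $n$, and we do not obtain a positive proportion of fields for any $2.A_n$.

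As in \cite{Ko}, we specialize function field extensions so that a central embedding problem becomes locally solvable. However, we do not require the $2.A_n$-extension to be Galois over $\Q$. This allows a single $A_n$-extension of $\Q$ to serve for many quadratic fields. For the group $A_n$ itself, this is the use of Abhyankar's lemma in \cite{KNS}, from which we also take the method of removing unwanted inertia by a pullback. Parts b) and c) come from $S_n$-covers with only four branch points, together with the circle method for quaternary quadratic forms.

\section{Technical tools}

We write $x\sim y$ if $x/y$ is a nonzero square, and $(\cdot,\cdot)_v$ for the Hilbert symbol. For odd $m$ put $m^*=(-1)^{(m-1)/2}m$; the symbol $2^*$ stands for one of $-4,8,-8$. The absolute Galois group of a field $k$ is $\Gamma_k$, and $\chi_d$ is the character of $\Q(\sqrt d)$.

We use two facts on lifting a homomorphism from $\Gamma_\Q$ through a central extension with kernel of prime order. A lift exists if local lifts exist at all places \cite[Cor.\ IV.10.2]{MM}. It can then be chosen to agree on all inertia groups at finite primes with prescribed local lifts, provided almost all of these are unramified \cite[Prop.\ 2.1.7]{Se}.

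Let $2.S_n^+\supset2.A_n$ be the double cover of $S_n$ in which transpositions lift to involutions and lifts of disjoint transpositions anticommute. Its central involution is written $-1$. A product $s$ of $r\ge0$ disjoint transpositions is of \emph{type I} if $r\equiv0,1\bmod4$, and of \emph{type II} otherwise. Its lifts satisfy $\tilde s^2=1$, resp.\ $\tilde s^2=-1$.

\begin{lemma}\label{lem:comm}
Let $g\in S_n$ commute with $s$, and let $\eta(g)$ be the sign of the permutation which $g$ induces on the orbits of $s$. If $s$ is odd or $g$ is even, then $[\tilde s,\tilde g]=\eta(g)$.
\end{lemma}
\begin{proof}
We show $[\tilde s,\tilde g]=\sgn(g)^{r-1}\eta(g)$. Both sides are characters of the centralizer of $s$. Both equal $(-1)^{r-1}$ on a transposition occurring in $s$, and $(-1)^r$ on a transposition of two fixed points. Both equal $-1$ on a double transposition exchanging two orbits, since the Klein four group lifts to a quaternion group. These elements generate the centralizer.
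\end{proof}

Suppose that $\rho:\Gamma_\Q\to S_n$ has inertia groups of order at most $2$. The type of a place is the type of a generator of its inertia group. For a prime $p$, let $\eta_p$ be the sign of Frobenius on the orbits of inertia. The following criterion is related to \cite[Prop.\ 2.1]{Ko} when $\alpha=1$, and is in the spirit of the criteria for $2$-groups in \cite{Le,Al}.

\begin{proposition}\label{prop:lift}
Let $F$ be a quadratic field of discriminant $d=\prod_{p\mid d}p^*$. Let $\rho:\Gamma_\Q\to S_n$ be such that $\rho|_{\Gamma_F}$ is everywhere unramified with image $A_n$. Let $\alpha$ be the product of the $p^*$ with $p$ of type II. Consider the following conditions.
\begin{itemize}
\item[i)] $\alpha<0$ if and only if $\infty$ is of type II.
\item[ii)] For $p\mid d$, one has $\eta_p=\leg{\alpha}{p}$ if $p$ is of type I, and $\eta_p=\leg{d/\alpha}{p}$ if $p$ is of type II.
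\item[iii)] Some factor $p^*$ of $d$ is negative.
\end{itemize}
If all three hold, then $\rho|_{\Gamma_F}$ lifts to an everywhere unramified epimorphism onto $2.A_n$. If i) holds and ii) does not fail at $2$, then ii) fails at an even number of primes.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the central product of $2.S_n^+$ with the dihedral group of order $8$ generated by anticommuting involutions $x,y$. We try to lift
\[
\bar\psi=(\rho,\chi_\alpha,\chi_d):\Gamma_\Q\to S_n\times\langle\bar x\rangle\times\langle\bar y\rangle=\mathcal G/\{\pm1\}.
\]
At primes $p\nmid d$ there is an unramified lift. At $p\mid d$, inertia is generated by $\iota=s\bar y$ with $s$ of type I, or by $\iota=s\bar x\bar y$ with $s$ of type II. In both cases the lifts of $\iota$ are involutions. For the same reason, i) gives a lift at $\infty$.

Locally at $p\mid d$, the map $\bar\psi$ is the product of $\chi_d$, viewed as a map to $\langle\iota\rangle$, and an unramified homomorphism. The Frobenius element of the latter has trivial $\bar y$-component, and its $\bar x$-component is given by the Kronecker symbol in ii). Either $\rho$ has image $A_n$, or $s$ is odd. By Lemma \ref{lem:comm}, condition ii) therefore says that the lifts of $\iota$ and of this Frobenius element commute. If so, we get a local lift with inertia group of order $2$. Conversely, if $p$ is odd, the inertia group of any local lift is tame, so it is generated by a lift of $\iota$. It is then central in the decomposition group, and ii) holds at $p$. The last assertion now follows from the reciprocity law for the obstruction class in $\mathrm{Br}(\Q)$.

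Under i) and ii) we obtain a global lift $\psi$ whose restriction to $\Gamma_F$ is unramified at all finite places. If $d>0$, complex conjugation maps to $\pm1$. Twisting if necessary by $\chi_{p^*}$, with $p^*$ as in iii), we may assume that it maps to $1$. Finally $\psi(\Gamma_F)\subset2.A_n\times\langle x\rangle$. The projection to $2.A_n$ is surjective because $2.A_n$ is non-split.
\end{proof}

Suppose that $K/\Q$ is Galois with ramification index $2$ at $p$. The decomposition group is then abelian, so by local class field theory $K\Q_p^{ur}=\Q_p^{ur}(\sqrt{p^*})$ for a unique prime discriminant $p^*$.

\begin{corollary}\label{cor:many}
Let $K/\Q$ be a totally real $A_n$-extension with all ramification indices at most $2$. Let $\alpha$ be the product of the $p^*$ over the primes of type II. Assume that $\alpha>0$, that $\alpha\ne8$, and that $\eta_p=\leg{\alpha}{p}$ for all ramified $p$ of type I. Then there are $\gg X/\sqrt{\log X}$ quadratic fields $F$ of each signature, of absolute discriminant at most $X$, such that $KF/F$ embeds into an everywhere unramified $2.A_n$-extension.
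\end{corollary}
\begin{proof}
Let $D$ be the product of the $p^*$ over all ramified primes. Take $d=Dr$ of the desired sign, with $r\equiv1\bmod4$ squarefree and prime to $D$. We require that all primes $q\mid r$ satisfy $\leg{\alpha}{q}=1$, and that one of them is $\equiv3\bmod4$. Then only condition ii) at the primes $p\mid\alpha$ remains to be arranged.

If $\alpha\neq1$, pick an odd prime $p_0\mid\alpha$. By the parity assertion of Proposition \ref{prop:lift}, we may ignore $p_0$. The conditions at the other $p\mid\alpha$ hold when $|r|$ lies in a suitable class modulo $8\alpha$. By adjusting this class modulo $p_0$, we can take it in the kernel of $\leg{\alpha}{\cdot}$. There are $\gg X/\sqrt{\log X}$ squarefree integers up to $X$ composed of primes in this kernel, even if finitely many primes are excluded \cite{Wi}. Multiplying each by a fixed prime $\equiv-1\bmod 8\alpha$ and by one of finitely many further fixed primes moves it into the required class.
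\end{proof}

From now on, $\Sigma$ denotes a finite set of places containing $2$ and $\infty$. Call $y\in\Q$ \emph{$j$-integral} if for every $p\notin\Sigma$, the valuation $v_p(y)$ is nonnegative or divisible by $j$. Such numbers are dense in $\prod_{v\in\Sigma}\Q_v$, as one sees by using a large power of $\ell^j$ as denominator, for a prime $\ell\notin\Sigma$.

We need many $j$-integral numbers satisfying norm conditions. We use the standard \emph{divisor bound}: a nondegenerate integral binary quadratic form represents a nonzero integer in $O(H^\epsilon)$ ways, if all coefficients and variables have size $H^{O(1)}$.

\begin{lemma}\label{lem:HB}
Let $\Phi$ be a nondegenerate quaternary quadratic form over $\Q$, integral and unimodular outside $\Sigma$. For $v\in\Sigma$, let $U_v\subset\Q_v^4$ be a bounded neighborhood of a vector $x_v$ with $\Phi(x_v)=1$. Then there is an $M$ with the following property. If $H$ is a large power of a prime $\ell\equiv1\bmod M$, then $\Phi(x)=H$ has $\gg H$ solutions which are integral outside $\Sigma$, lie in $\pm U_p$ for all finite $p\in\Sigma$, and lie in $\sqrt H\,U_\infty$.
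\end{lemma}
Here ``large'' refers to the size of $H$.
\begin{proof}
Let $\Lambda$ be the lattice with completions $\Z_px_p+p^N\Z_p^4$ for $p\in\Sigma$ and $\Z_p^4$ otherwise. For $N$ large and $M$ sufficiently divisible, $\Phi$ is integral on $\Lambda$, and every solution $x\in\Lambda$ lies in $\pm U_p$. By \cite[Theorem 4]{HB}, the number of solutions in $\Lambda$, counted with a smooth weight $w(x/\sqrt H)$, is
\[
c_wH\prod_p\sigma_p(H)+O(H^{3/4+\epsilon}).
\]
Here the $\sigma_p(H)$ are the local densities, and $c_w>0$ for a bump function $w$ at $x_\infty$. For $p\in\Sigma$ the density is positive and independent of $H$, since $H$ is the square of a unit. Moreover $\sigma_\ell\ge1/2$, and $\sigma_p=1\pm p^{-2}$ at all other primes.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $j\ge1$, and consider one of the following systems, with coefficients integral outside $\Sigma$:
\begin{itemize}
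\item[A)] $q_1=y-e_1$ and $q_2=y-e_2$, with $e_1\ne e_2$;
\item[B)] $q_1=y^2-e$, with $e\ne0$ and $j$ odd.
\end{itemize}
Let $\Delta_i\in\Q^\times$ be units outside $\Sigma$. For $v\in\Sigma$, fix a bounded neighborhood of a point $y_v\in\Q_v$, and assume that $\prod_{v\in\Sigma}(\Delta_i,q_i(y_v))_v=1$ for each $i$. Then there is an $M$ with the following property. If $\ell\equiv1\bmod M$ is a large prime and $H=\ell^j$, then $\gg H^{1-\epsilon}$ numbers $y\in(MH)^{-1}\Z$ are $j$-integral, lie in these neighborhoods, and satisfy $(\Delta_i,q_i(y))_p=1$ for all $i$ and all $p\notin\Sigma$.
\end{lemma}
\begin{proof}
We may assume that the neighborhoods contain no zero of any $q_i$. By hypothesis there are $\kappa_i\in\Q^\times$ such that $(\Delta_i,\kappa_i)_v$ equals $(\Delta_i,q_i(y_v))_v$ for $v\in\Sigma$, and $1$ otherwise \cite[Ch.\ III, Thm.\ 4]{Se2}. It suffices to make $q_i(y)/\kappa_i$ a value of the form $N_i=s_i^2-\Delta_it_i^2$. We may enlarge $\Sigma$, choosing $y_p$ at the new primes so that all $q_i(y_p)$ are units.

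In case A), apply Lemma \ref{lem:HB} to $\Phi=(\kappa_1N_1-\kappa_2N_2)/(e_2-e_1)$, and put $y=e_1+\kappa_1N_1/H$. Then $y-e_2=\kappa_2N_2/H$. The factor $H$ does not affect the symbols outside $\Sigma$, since we may assume that each $\Delta_i$ is a square modulo $\ell$. By the divisor bound, each $y$ arises $O(H^\epsilon)$ times.

In case B), the quadric $y^2-\kappa_1N_1=e$ has points everywhere locally. It therefore has a rational point $P_0$ whose $y$-coordinate is close to $y_v$ for $v\in\Sigma$. Identify the underlying ternary space, up to similarity, with the trace zero part of a quaternion algebra $B$, on which $B^\times$ acts by conjugation. Let $\Sigma'$ be the finite set of primes outside $\Sigma$ at which $P_0$ is not integral or this identification has bad reduction.

For $p\in\Sigma'$ the algebra $B$ splits, and $SL_2(\Q_p)$ is generated by unipotent subgroups. Hence along some unipotent orbit inside $SL_2(\Q_p)P_0$, the coordinate $y$ is a polynomial of degree $1$ or $2$. As $j$ is odd, there is $g_p\in SL_2(\Q_p)$ such that $j$ divides $v_p(y(g_pP_0g_p^{-1}))$.

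Apply Lemma \ref{lem:HB} to the reduced norm, with local vectors $1$ at $\Sigma$ and $g_p$ at $\Sigma'$. We get $\gg H$ elements $g$ of norm $H$. The coordinate $y$ of $gP_0g^{-1}$ has all required properties, except possibly $j$-integrality at $\ell$. By the divisor bound, each $y$ comes from $O(H^\epsilon)$ points $gP_0g^{-1}$. Each such point comes from $O(H^\epsilon)$ elements, as these lie in the nondegenerate plane $g\,\Q[P_0]$.

In both cases we have $\gg H^{1-\epsilon}$ bounded numbers $y\in(MH)^{-1}\Z$. Only $O(H^{1-1/j})$ of them satisfy $v_\ell(y)>-j$, and we discard these.
\end{proof}

We now introduce the covers to be specialized. Related covers with totally real fibers appear in \cite{HR}. Let $n=a+b$ with $a,b\geq1$ coprime, $a$ odd, and $b$ either even or equal to $1$. Put
\[
f(z)=z^a\Big(\frac{z-u}{1-uz}\Big)^b,\qquad x=z+\frac1z,\qquad\phi(x)=f(z)+\frac1{f(z)},\qquad L=1+u^2-ux.
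\]
Since $f(1/z)=1/f(z)$, the function $\phi$ is rational in $x$. The polynomial $P(x,T)=L^b(\phi-T)$ is monic of degree $n$ over $\Z[u,T]$. From $\phi\mp2=(f\mp1)^2/f$ we get
\[
P(x,\pm2)=R_\pm W_\pm^2,\qquad W_\pm\in\Z[u][x]\text{ monic}.
\]
Here $R_\pm=x\mp2$ for odd $n$, while $R_+=x^2-4$ and $R_-=1$ for even $n$. As $zf'/f=a+b(1-u^2)/L$, there is just one critical point $x_c$ besides the poles and the roots of $W_\pm$. It satisfies
\begin{equation}\label{eq:crit}
L(x_c)=\frac{b(u^2-1)}a,\qquad x_c\mp2=\frac{(1\mp u)(n\mp(a-b)u)}{au}.
\end{equation}
Put $E=\phi(x_c)$. As $u\to0$, we have $E=(n/au)^n(-a/b)^b(1+O(u))$.

We always exclude the finitely many $u$ with $u\in\{0,\pm1\}$ or $E=\pm2$. The inertia generators are then involutions at $\pm2$, a transposition at $E$, and an element $\sigma$ of cycle type $(a,b)$ at $\infty$. A transitive group containing $\sigma$ is primitive, so the geometric monodromy group is $S_n$. For $e\in\{2,-2,E\}$, let $\Delta_e$ be the discriminant of the radical of $P(x,e)$, up to squares. We normalize $\Delta_{\pm2}=\disc W_\pm$.

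\begin{lemma}\label{lem:family}
\begin{itemize}
\item[i)] If $T=t+1/t\ne\pm2$ with $t$ in a field $k$, then $\phi^{-1}(T)\cong f^{-1}(t)$ as Galois sets over $k$. For real $|u|<1$ and $|T|<2$, all roots of $P$ are real.
\item[ii)] For large $T\in\Q_p$, the fiber $\phi^{-1}(T)$ is isomorphic to the disjoint union of the root sets of $\xi^a-u^bT$ and $\xi^b-u^nT$.
\item[iii)] One has $\disc P\sim\kappa\,(T-2)^{\deg W_+}(T+2)^{\deg W_-}(T-E)$. Here $\kappa=a^*$ if $b=1$, and $\kappa=(-1)^{b/2-1}a^*u$ if $b$ is even.
\item[iv)] At $u=0$, the integers $\Delta_{\pm2}$ are positive, and their prime factors divide $n$. If $n$ is odd, they are equal and $\equiv1\bmod4$, and $\disc P=n^n(4-T^2)^{(n-1)/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
In i), the bijection is $z\mapsto z+1/z$. For real $|u|<1$, the function $f$ is a Blaschke product, so $|f(z)|=1$ forces $|z|=1$. For ii), note that $\phi$ has leading terms $(-u)^{-b}x^a$ and $u^{-n}(1-u^2)^{2b}L^{-b}$ at its two poles, and choose analytic local coordinates there. In iii), the zeros are given by the ramification, and $\kappa$ is read off from ii). At $u=0$ the function $\phi$ is the Chebyshev polynomial $z^n+z^{-n}$. The roots of $W_\pm$ are then the numbers $\zeta+\zeta^{-1}$ with $\zeta^n=\pm1$ and $\zeta^2\ne1$. This gives iv), using Stickelberger's congruence.
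\end{proof}

Fix $u\in\Q$. By Beckmann's specialization theorem \cite[Prop.\ 4.2]{Be}, the following holds for all $p$ outside a finite set and all non-branch points $T\in\Q$.
\begin{itemize}
\item[(S)] If $v_p(T)<0$, inertia at $p$ in the splitting field of $P(x,T)$ is generated by a conjugate of $\sigma^{v_p(T)}$. If $v_p(T-e)$ is positive and odd for a finite branch point $e$, it is conjugate to the inertia group at $e$, and $\eta_p=\leg{\Delta_e}{p}$. Otherwise $p$ is unramified.
\end{itemize}
The formula for $\eta_p$ holds because the orbits of inertia correspond to the distinct roots of $P(x,e)$ modulo $p$.

\section{Proof of Theorem \ref{thm:main}}

In each case we fix $u\in\Q$ and a substitution $T=T(y)$. We then choose local points $y_v$, and approximate them for $v\in\Sigma$ by some $y\in\Q$. By Krasner's lemma this preserves the local extensions. The set $\Sigma$ always contains the exceptional primes of (S), and all primes at which one of the nonzero constants fixed in the argument is not a unit.

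Our substitutions have solvable monodromy. In part a) they make $\disc P$ a square, so the group over $\Q(y)$ is $A_n$. In parts b) and c) it remains $S_n$. To preserve the group under specialization, we prescribe Frobenius classes at finitely many additional large primes, at which $T$ meets no branch point. This is possible by the theorems of Hilbert and Chebotarev. These primes are unramified and contribute trivially to all products of Hilbert symbols below, so we do not mention them again.

For part a) it suffices to find one field as in Corollary \ref{cor:many}. Suppose that the ramified primes outside $\Sigma$ are all of type II, and are exactly those at which some $B\in\Q^\times$ has odd valuation. Then Hilbert reciprocity gives
\begin{equation}\label{eq:sign}
\sgn\alpha=\prod_{v\in\Sigma}(-1,B)_v\prod_{p\in\Sigma\text{ of type II}}\sgn p^*.
\end{equation}

\begin{proof}[Proof of a) for $n\equiv1\bmod4$]
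Take $(a,b)=(n-4,4)$ and $T=E-ay^2/u$, so that $\disc P$ is a square. Let $S$ consist of $\infty$, the primes dividing $a$, and also $2$ if $n\equiv1\bmod8$. Then $n$ is a square at all $v\in S$.

Put $T_v=0$ for $v\in S\setminus\{2\}$, and $T_2=1$ if $2\in S$. Fix $u$ close to $0$ at all $v\in S$. By Lemma \ref{lem:family}, $P(x,T_v)$ has square discriminant in $\Q_v$, and it is separable modulo $v$, or has only real roots if $v=\infty$. Hence $T_v=T(y_v)$ for some $y_v\in\Q_v$.

For $p\notin S$, choose $y_p$ large with $a\mid v_p(u^4T)$. As $a$ is odd, the square class of $y_p$ can still be prescribed. By Lemma \ref{lem:family}ii), inertia acts as on the roots of $\xi^4+ay_p^2$. For odd $p$, it is therefore trivial if $v_p(y_p)$ is even, and generated by a double transposition otherwise.

\emph{Let $n\equiv5\bmod8$.} Then $a$ is a square in $\Q_2$, and we choose $y_2$ with $ay_2^2\in4\Q_2^{\times4}$. The polynomial $\xi^4+4$ gives a double transposition as inertia generator, with $2^*=-4$. Take $y$ to be $2a$-integral. By (S), formula \eqref{eq:sign} applies with $B=T^2-4$, and all ramified primes are of type II.

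Include in $\Sigma\setminus S$ a prime $q\equiv3\bmod4$. As $B$ is a square in $\Q_q$ for large $y_q$, changing the parity of $v_q(y_q)$ changes $\sgn\alpha$. So we can arrange $\alpha>0$, and Corollary \ref{cor:many} applies.

\emph{Let $n\equiv1\bmod8$.} Now the inertia generators at $\pm2$ are of type I. Let $\delta\sim\Delta_{-2}$ be a squarefree integer, and put $\Delta=\Delta_2\Delta_{-2}$. By Lemma \ref{lem:family}iv), $\delta$ is positive, prime to $a$ and $\equiv1\bmod4$, and $\Delta$ is a square at all $v\in S$. Write $T-2=-(a/u)(y^2-e)$. Choose a rational $\gamma\sim-2\Delta\delta$ which is large at all $v\in S$, and substitute
\[
y=\frac{\gamma^2+e-\Delta s^2}{2\gamma},\qquad\text{so that}\qquad y^2-e=(y-\gamma)^2-\Delta s^2.
\]
For $v\in S$, the number $\gamma^2+e-2\gamma y_v$ is a square in $\Q_v$, so $y_v$ is attained by some $s_v\in\Q_v$. For $p\notin S$, take $s_p$ large with $a\mid v_p(u^4T)$. Then $y_p\sim\delta$ in $\Q_p$.

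Approximate these points by an $a$-integral $s$. The primes of type II are exactly the divisors of $\delta$, so $\alpha=\delta>0$. At any other ramified prime, one of $v_p(T\pm2)$ is positive and odd. If it is $v_p(T+2)$, then $\eta_p=\leg\delta p$. If it is $v_p(T-2)$, then $\leg\Delta p=1$, because $y^2-e$ is a norm from $\Q(\sqrt\Delta)$. So again $\eta_p=\leg{\Delta_2}p=\leg\delta p$, and Corollary \ref{cor:many} applies.
\end{proof}

For even $n$ we always take $(a,b)=(m,1)$ with $m=n-1$. Put $\omega=(-1)^{n/2}$, so that $m^*=-\omega m$. The inertia generator at $2\omega$ is odd, and the one at $-2\omega$ is even. By Lemma \ref{lem:family}iii) and \eqref{eq:crit},
\begin{equation}\label{eq:even}
\disc P\sim m^*(T-2\omega)(T-E),\qquad E-2\omega\sim-mC,
\end{equation}
where $C=n^2-(n-2)^2u^2$ if $\omega=1$, and $C=1-u^2$ if $\omega=-1$.

For any odd $m$, write $(1+y\sqrt{m^*})^m=A_0+A_1\sqrt{m^*}$ with $A_i\in\Z[y]$, and put
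\begin{equation}\label{eq:lambda}
\lambda(y)=\frac{-m^*A_1^2}{(1-m^*y^2)^m},\qquad\text{so that}\qquad1-\lambda(y)=\frac{A_0^2}{(1-m^*y^2)^m}.
\end{equation}
Then $m^*\lambda(\lambda-1)$ is a square, and $\lambda=-m^*(my+\cdots)^2$ near $y=0$. For $y\in\Q$ and $p\nmid2m$, negative valuations of $\lambda$ are divisible by $m$, and positive valuations of $\lambda$ and $1-\lambda$ are even.

\begin{proof}[Proof of a) for $n\equiv4,6\bmod8$]
Substitute $T=2\omega+\lambda(y)(E-2\omega)$. Then $\disc P$ is a square. By (S), ramification outside $\Sigma$ comes only from the branch point $-2\omega$, whose inertia generator is of type II. So \eqref{eq:sign} applies with $B=T^2-4$. For small $y\in\Q_v$, \eqref{eq:even} gives $T^2-4\sim-C$.

\emph{Choice of $u$.} Take a large prime $q$ with $q\equiv1\bmod m$ and $q\equiv\omega m\bmod n(n-2)$. Then $q\equiv3\bmod4$ and $\leg{m^*}q=1$. Take another large prime $q'\equiv3\bmod4$ with $\leg{\omega q}{q'}=1$. The conic $C(u)=qw^2$ has a rational point $(u_0,0)$, so it satisfies weak approximation. We choose $u$ on it such that
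\begin{itemize}
\item $u$ is close to $0$ at $\infty$ and at all $p\mid m$;
\item $u$ is close to $1$ at all $p\mid n(n-2)$;
\item $v_q(u-u_0)=m$;
\item at $q'$, the number $u$ is very small if $\omega=1$, and very large if $\omega=-1$.
\end{itemize}
The conditions on $q$ and $q'$ ensure that these local points exist; note that $C(1)\in\{4m,0\}$.

\emph{The places other than $q$ and $q'$.} Take $y_v$ small, so that $T^2-4\sim-q$. At $\infty$ the fiber is totally real. At a prime $p$ we have $T=t+1/t$, with $t\in\Q_p^{ur}$ close to $\omega$. So inertia acts, by even permutations, as on the roots of
\[
g(z)=z^m(z-u)-\omega(1-uz).
\]
Consider $g$ modulo $p$ as a binary form. If $u\equiv0$, then $p\nmid n$, and if $u\equiv\infty$, then $p\nmid n-2$. In both cases the reduction is separable. If $u\equiv\pm1$, then $p\nmid m$, and $g\equiv(z-u)(z^m+\omega u)$ has at most one double root and no other multiple roots.

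In the remaining case $p\nmid2m$, the reduction of $f$ has degree $n$, and $zf'/f$ has just two zeros. The multiple roots of $g$ are then at most two double roots, or one triple root. The three roots of $g$ above a triple root are permuted by $z\mapsto1/z$, so one of them is rational. In all cases, inertia is trivial or generated by a double transposition. It is trivial for $p=2$.

\emph{The prime $q$.} As $q$ is large, $v_q(E-2\omega)$ is a multiple of $v_q(u-u_0)=m$. Take $y_q$ close to $1/\sqrt{m^*}\in\Q_q$. Then $T$ is large and $m\mid v_q(uT)$, so $q$ is unramified by Lemma \ref{lem:family}ii).

\emph{The prime $q'$.} Let $k=n$ if $\omega=1$, and $k=n-2$ otherwise, so that $k\equiv4\bmod8$. Let $t$ be $-(q')^k$ or $-(q')^{k/2}$, and let $T=t+1/t$. By our choice of $u$, the fiber over $T$ consists, up to isomorphism, of the roots of $z^k-t$ and $n-k$ rational points. Its discriminant is a square. Its inertia group is trivial for the first value of $t$, and generated by an involution of type II for the second.

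Moreover $E$ is $q'$-adically large, by \eqref{eq:crit}. So $(T-2\omega)/(E-2\omega)$ is small, and by \eqref{eq:even} it is $-m^*$ times a square. It therefore equals $\lambda(y_{q'})$ for some $y_{q'}\in\Q_{q'}$. Since $T^2-4$ is a square for both values of $t$, one of them makes \eqref{eq:sign} positive. Corollary \ref{cor:many} applies.
\end{proof}

For b) and c) we apply Proposition \ref{prop:lift} to $S_n$-extensions, with $d\sim\disc P$. In both proofs, all inertia generators will be odd involutions, $2$ will be unramified, and $\Q(\sqrt{T^2-4})$ will be unramified at all primes of $\Sigma$. Condition iii) is then automatic. Indeed, $d>0$ will occur only for $|T|<2$. In that case some prime $p\equiv3\bmod4$ ramifies in the imaginary field $\Q(\sqrt{T^2-4})$, and $p\mid d$ by (S).

\begin{proof}[Proof of b)]
Choose $h\equiv3\bmod4$ prime to $n$, with $0<h<n/2$. One can take $h=3$ if $3\nmid n$, and one of $n/3\pm2$ otherwise. Put $b=2h$ and $a=n-b\equiv1\bmod4$, and let $T=y$. Then $d\sim au(T^2-4)(T-E)$.

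Let $\nu=0$ if $n\equiv3\bmod8$, and $\nu=1$ if $n\equiv7\bmod8$. The inertia generators at $\pm2$ are of type II exactly when $\nu=1$. Let $S$ consist of $\infty$ and the primes dividing $ab$. Fix $u$ close to $0$ at all $v\in S$, and put
\[
\Theta_\pm=\Delta_{\pm2}\cdot\big(au(\pm2-E)\big)^\nu.
\]
At $v\in S$, both numbers lie in the square class of $(-n)^\nu\Delta_2|_{u=0}$. So $\Theta_+\Theta_-$ is a square there. The squarefree integer $\delta\sim\Theta_-$ is prime to $ab$, is $\equiv1\bmod4$, and has sign $(-1)^\nu$.

Take $T_2=1$, and $T_p=0$ for odd $p\in S$. These primes are unramified by Lemma \ref{lem:family}iv). Take $T_\infty=0$ to obtain real fields, and $T_\infty=3$ to obtain imaginary ones. In the second case complex conjugation consists of $(n-1)/2$ transpositions.

For $p\in\Sigma\setminus S$, choose $T_p$ large with
\[
T_p\sim-hu\delta,\qquad a\mid v_p(u^bT_p),\qquad h\mid v_p(u^nT_p).
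\]
This is possible since $2,a,h$ are pairwise coprime. By Lemma \ref{lem:family}ii), $p$ is unramified if $p\nmid\delta$. If $p\mid\delta$, the inertia generator consists of $h$ transpositions, so it is of type II, and $\eta_p=\leg{a^*h^*}p=\leg{-ah}p$.

Let $T$ be $ab$-integral and close to these points. By (S),
\[
\alpha\sim\delta(T^2-4)^\nu.
\]
So condition i) holds. At $p\mid\delta$ we have $d\alpha\sim au\delta T\sim-ah$, so ii) holds at all primes of $\Sigma$. By (S) again, ii) fails at $p\notin\Sigma$ exactly if one of the symbols
\[
(\Theta_+\Theta_-,\,T-2)_p,\qquad\big(\delta\Delta_E(E^2-4)^\nu,\,T-E\big)_p
\]
equals $-1$. They cannot both do so. The branch point $-2$ imposes no condition, because $\delta\Theta_-$ is a square.

The product of the first symbol over $\Sigma$ equals $\prod_{v\in\Sigma}(\Theta_+\Theta_-,-hu\delta)_v=1$. By the parity assertion of Proposition \ref{prop:lift} and Hilbert reciprocity, the product of the second symbol over $\Sigma$ is also $1$. Lemma \ref{lem:norm}A), with $j=ab$, now yields $\gg H^{1-\epsilon}$ values of $T$ for which $\Q(\sqrt d)$ has an everywhere unramified $2.A_n$-extension. They satisfy $|d|\ll H^3$.

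Given $d$, the squarefree part of $T^2-4$ is supported on $\Sigma$ and the primes dividing $d$, so it takes $O(H^\epsilon)$ values. For each of them, the divisor bound leaves $O(H^\epsilon)$ bounded values $T\in(MH)^{-1}\Z$. Thus we obtain $\gg H^{1-3\epsilon}$ distinct fields. It remains to choose $\ell$ so that $H\asymp X^{1/3}$.
\end{proof}

\begin{proof}[Proof of c)]
By a) and b), it suffices to treat $n\equiv0,2,4\bmod8$. We use the notation of \eqref{eq:even}. Let $r$ be the number of transpositions in the inertia generator at $2\omega$. Then $r\equiv3\bmod4$ if $8\mid n$, and $r\equiv1\bmod4$ otherwise. If $8\mid n$, choose a large prime $q\equiv3\bmod4$ with $q\equiv1\bmod r$.

Fix $u$ close to $0$ at $\infty$ and at all $p\mid m$, and very large at $q$ if $8\mid n$. Substitute
\[
T=\omega(cy^2-2),\qquad c=\begin{cases}qC\Delta_2&\text{if }8\mid n,\\ \Delta_{2\omega}&\text{otherwise.}\end{cases}
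\]
The constant $c$ is positive, and a unit at all $p\mid m$.

At $\infty$, take $T=0$ for real fields and $T=3\omega$ for imaginary ones. In the second case complex conjugation consists of $r$ transpositions. At $p\mid m$, take $y_p$ small. Then $T=t+1/t$ with a unit $t\in\Q_p^{ur}$, and the equation $f(z)=t$ reduces to the separable equation $z^n=t$. At the other primes of $\Sigma$, except $q$, take $y_p$ large with $m\mid v_p(uT)$. All these primes are unramified.

Suppose that $8\mid n$, so that $n-2=2r$, and consider $q$. As $u\to\infty$, the polynomial $-W_+/u$ tends to $(z^r-z^{-r})/(z-z^{-1})$. The limit has the form $\pm w(x)w(-x)$ with $w\in\Z[x]$, so its discriminant is a square. Hence $\Delta_2$ is a square in $\Q_q$, and $c\sim-q$ there. We may therefore choose $y_q$ with $T=t+1/t$, where $t=(-q)^r$. The fiber consists, up to isomorphism, of two rational points and the roots of $z^{2r}-t$. Its splitting field is $\Q_q(\sqrt{-q})$. So $q$ is of type II, $\eta_q=1$, and $d\sim-q$ in $\Q_q$.

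Let $y$ be $m$-integral and close to these points. By (S), ramification outside $\Sigma$ comes only from $2\omega$ and $E$. We have $\alpha\sim-q(T^2-4)$ if $8\mid n$, and $\alpha=1$ otherwise. So i) holds, and ii) holds at $q$.

If $p\notin\Sigma$ and $T\equiv2\omega\bmod p$, then $cy^2\equiv4$, so $c$ is a square modulo $p$. This is precisely condition ii) at such a ramified prime. Indeed, for $8\mid n$, formula \eqref{eq:even} gives $d\alpha\sim mq(T+2)(T-E)\sim qC$ in $\Q_p$.

Write $T-E=\omega c(y^2-e)$. Put $\Delta=-q(E^2-4)\Delta_E$ if $8\mid n$, and $\Delta=\Delta_E$ otherwise. Then ii) fails exactly at the primes $p\notin\Sigma$ with $(\Delta,y^2-e)_p=-1$. Their number is even by Proposition \ref{prop:lift}. So the hypothesis of Lemma \ref{lem:norm}B) holds, with $j=m$. We obtain $\gg H^{1-\epsilon}$ values of $y$ satisfying all conditions of Proposition \ref{prop:lift}, with $|d|\ll H^4$. As in the proof of b), now using the squarefree part of $y^2-e$, each field arises $O(H^\epsilon)$ times. Choosing $H\asymp X^{1/4}$ completes the proof.
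\end{proof}

\section{The exceptional covering groups}

\begin{proposition}\label{prop:7}
There is an $A_7$-extension of $\Q$ satisfying the hypotheses of Corollary \ref{cor:many}.
\end{proposition}
\begin{proof}
We use a polynomial from Zolotarev's family, which arises from elliptic curves with a point of order $7$. Let $\phi=xG(x)^2$, where
\[
G=14x^3-643x^2+9179x-39825.
\]
One has $39825=3^3\cdot5^2\cdot59$ and $\disc G=3^3\cdot5^3\cdot827\cdot5801$. Moreover
\[
\phi'=G\cdot(x^2-31x+225)(98x-177).
\]
Modulo $x^2-31x+225$ we have $G\equiv-450(x-16)$, and hence $\phi\equiv6750^2$. So the finite branch points are $0$, $6750^2$ and $E=\phi(177/98)\sim354$. Their inertia generators consist of three, two and one transpositions respectively. The monodromy group is $S_7$, and $\disc(\phi-T)\sim-7T(T-E)$.

Substitute $T=\lambda(y)E$, with $\lambda$ as in \eqref{eq:lambda} for $m=7$. The group becomes $A_7$. Rule (S) holds for this cover too, with $\sigma$ a $7$-cycle. Hence \eqref{eq:sign} applies with $B=T(T-6750^2)$.

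Take $y_v$ small for all $v\in\Sigma$. Then $T\sim2478=2\cdot3\cdot7\cdot59$ and $B\sim-2478$ in $\Q_v$, so the first product in \eqref{eq:sign} equals $1$. The local fiber is isomorphic to the set consisting of one rational point and the six numbers $\pm\sqrt{2478\,\theta}$, where $G(\theta)=0$. The roots of $G$ are real and positive, so the fiber at $\infty$ is totally real.

At each of the primes $3,5,827,5801$, the polynomial $G$ has one rational root and two roots generating a ramified quadratic extension. In that extension, $2478\,\theta$ has even valuation. At $7$ and $59$, the roots of $G$ are unramified and two of them are units. So at these six primes the inertia group has order $2$. No other odd prime of $\Sigma$ ramifies.

At $2$, the polynomial $G$ has two unit roots in $\Q_2^{ur}$. They satisfy $\theta^2+3\theta+1\equiv0\bmod4$, that is, $-\theta\equiv(\theta+1)^2\bmod4$. As $-1239\equiv1\bmod4$, we get $2478\,\theta\sim2$ in $\Q_2^{ur}$ for both. The product of $2478\,\theta$ over all three roots is a square. So the inertia group has order $2$, with $2^*=8$.

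All involutions of $A_7$ are of type II. By \eqref{eq:sign}, the sign of $\alpha$ is that of
\[
8\cdot(-3)\cdot5\cdot(-7)\cdot(-59)\cdot(-827)\cdot5801,
\]
which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Let $K/\Q$ be an $A_n$-extension as in Corollary \ref{cor:many}. It exists by the proof of Theorem \ref{thm:main}a) for $n=6$, and by Proposition \ref{prop:7} for $n=7$.

An involution $s\in A_n$ has a unique lift of order $2$ in $3.A_n$. By uniqueness, this lift commutes with the full preimage of the centralizer of $s$. Hence at every place there is a local lift to $3.A_n$ with unchanged ramification index. Therefore $K$ embeds into a $3.A_n$-extension $K'/\Q$ with $K'/K$ unramified at all finite places. It is also unramified at the infinite places, since its degree is odd.

Thus $K'F/F$ is an everywhere unramified $3.A_n$-extension whenever $KF/F$ is everywhere unramified. This is the case for a positive proportion of quadratic fields $F$ of each signature, namely those whose discriminant contains $p^*$ as a prime discriminant factor for every $p$ ramified in $K$.

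For the fields $F$ of Corollary \ref{cor:many}, the extension $KF/F$ also embeds into an everywhere unramified $2.A_n$-extension. The compositum of the latter with $K'F$ is everywhere unramified over $F$, with group $2.A_n\times_{A_n}3.A_n=6.A_n$.
\end{proof}

\end{document}
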